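\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{preprob}[theorem]{Problem}
\newenvironment{prob}{\begin{preprob}\rm}{\end{preprob}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1}\ }{\hfill$\Box$\par\medskip}

\renewcommand{\wr}{\mathbin{\mathrm{wr}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{Primitive groups, trades and maps of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation group $G$ of degree $n$ \emph{synchronizes} a map $f$ if some product of $f$ and elements of $G$ is constant. Ara\'ujo, Bentz, Cameron, Royle and Schaefer conjectured that a primitive group synchronizes every map of rank $n-d$ with $0<d<n/2$, and proved this for $d\le4$.

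Our first aim is to replace the constant $4$ by a power of $n$ for large classes of groups. We show that, if a primitive group fails to synchronize a map of rank $n-d<n$, then in one of its orbital digraphs some set of at most $2d$ points retains a third of its arcs. It follows that every primitive affine group, and so every soluble primitive group, synchronizes all maps with $0<d<\frac12n^{1/3}$. A similar bound holds for product actions. For an arbitrary primitive group and $0<d<cn^{1/3}$, we show that $\langle G,f\rangle$ contains a constant as soon as it contains a map of rank at most $\sqrt n$. The main tool is the behaviour of vectors of minimum weight in a submodule of the permutation module.

Our second aim is to prove that every primitive group synchronizes every map of kernel type $(p,q,1,\ldots,1)$, as the same authors asked. The full conjecture remains open.
\end{abstract}

\section{Introduction}

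Throughout, $\Omega$ is a set of $n$ points, $G$ is a permutation group on $\Omega$, and $f$ is a map from $\Omega$ to itself, written on the right. The \emph{rank} of $f$ is $|\Omega f|$ and its \emph{deficiency} is $d=n-|\Omega f|$. The map is \emph{singular} if $d>0$. Its \emph{kernel classes} are the non-empty inverse images of points, and the list of their sizes is its \emph{kernel type}. The group $G$ \emph{synchronizes} $f$ if the semigroup $\langle G,f\rangle$ has an element of rank $1$.

Rystsov \cite{rystsov} characterized the primitive groups, among the transitive ones, as those which synchronize all maps of deficiency $1$. Primitive groups were shown to synchronize all maps of deficiency $2$ by Ara\'ujo and Cameron \cite{ac}, and all maps of deficiency $3$ or $4$ by Ara\'ujo, Bentz, Cameron, Royle and Schaefer \cite{abcrs}. The last of these results needs a long analysis of cases. In \cite[Section 9]{abcrs} it is conjectured that the same holds whenever $0<d<n/2$, and methods which go beyond $d=4$ are requested.

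We do not settle the conjecture, but we give a method which treats all deficiencies at once. Recall that the \emph{orbital digraphs} of a transitive group are its orbits on ordered pairs of distinct points. We call their valencies the \emph{subdegrees} of the group. Let $X$ be the union of the non-singleton kernel classes of $f$, so that $|X|\le2d$. Our first theorem says that $X$ must expand badly if $f$ is not synchronized.

\begin{theorem}\label{t:main}
Suppose that the primitive group $G$ does not synchronize the singular map $f$. Then $G$ has an orbital digraph, of valency $k$ say, with at least $k|X|/3$ arcs inside $X$. In particular, $d\ge(k+3)/6$.
\end{theorem}

This is proved in Sections \ref{s:trades} and \ref{s:min}. The fraction $1/3$ depends on neither the group nor the map, so isoperimetric inequalities for $G$ become synchronization theorems. These can be far stronger than the bound $d\ge(k+3)/6$. For example, the affine groups $D_{2p}\wr S_2$ of degree $p^2$, for odd primes $p$, all have a subdegree $4$, yet our second theorem applies to them.

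\begin{theorem}\label{t:power}
\begin{enumerate}[label=(\alph*)]
\item A primitive affine group of degree $n$ synchronizes every singular map of rank greater than $n-\frac12n^{1/3}$. In particular, this holds for every soluble primitive group.
\item Let $G\le\Sym(\Lambda)\wr S_l$ be primitive in the product action on $\Lambda^l$. Suppose that $G$ contains $N^l$, where $N$ is a transitive group on $\Lambda$ whose subdegrees are all at least $\kappa$. Then $G$ synchronizes every singular map of rank greater than $n-\frac12\kappa^{l/3}$.
\end{enumerate}
\end{theorem}

If $N$ is $2$-transitive and $|\Lambda|\ge3$, we can take $\kappa=|\Lambda|-1$ in (b), and then $\kappa^{l/3}\ge n^{1/5}$. The proof, in Section \ref{s:power}, is elementary.

Our third theorem covers all the non-affine groups. It shows that an unsynchronized map of small deficiency can only generate maps with small kernel classes.

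\begin{theorem}\label{t:gap}
For every $\varepsilon>0$ there is a constant $C$ with the following property. Suppose that a primitive group $G$ of degree $n$, which is not affine, fails to synchronize a singular map $f$ of deficiency $d$. Then either $n\le Cd^{2+\varepsilon}$, or every kernel class of every element of $\langle G,f\rangle$ has at most $Cd^{1+\varepsilon}$ points.
\end{theorem}

We prove this in Section \ref{s:general}, using a theorem of Tessera and Tointon \cite{tt}, and draw two conclusions about arbitrary primitive groups. First, if $0<d<cn^{1/3}$, where $c$ is an absolute constant, then the minimum rank in $\langle G,f\rangle$ is either $1$ or greater than $\sqrt n$. Second, for fixed $d$ and large $n$, a counterexample to the conjecture must have point stabilizers of bounded order, and must be almost simple or of product type.

Our last theorem, proved in Section \ref{s:two}, has no restriction on the primitive group or on the rank. It answers one of the two specific questions on kernel types in \cite[Section 9]{abcrs}. The case $q=2$ is in \cite{abcrs,sv}, and the cases where $q=3$ or $p$ is large compared with $q$ are in \cite{abcrs}.

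\begin{theorem}\label{t:two}
A primitive group synchronizes every map of kernel type $(p,q,1,\ldots,1)$, for all $p,q\ge2$.
\end{theorem}

These questions come from automata theory and the \v Cern\'y conjecture; see the surveys \cite{acs,cameron}. In that language, Theorem \ref{t:power}(a) says that an automaton has a reset word whenever its permutation letters generate a primitive affine group and some other letter has deficiency less than $\frac12n^{1/3}$.

We now describe the closest earlier work. The proofs in \cite{abcrs,ac} regard $f$ as an endomorphism of a graph and count the edges which it identifies. Spiga and Verret \cite{sv} studied vertex-primitive digraphs in which two neighbourhoods nearly coincide. Their main theorem implies that, in the situation of Theorem \ref{t:main}, some subdegree is $O(d^2)$. For groups of permutation rank $3$, a lower bound on $d$ of order $\sqrt n$ was found in \cite{abcrs}, and the conjecture follows from Roberson's later theorem on strongly regular graphs \cite{roberson}. Linear algebra has long been used in synchronization, for instance by Friedman \cite{friedman}, Kari \cite{kari}, and Arnold and Steinberg \cite{as}.

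The new step here is to count, in place of edges, the supports of the vectors of minimum weight in an invariant subspace. If $f$ identifies two such supports, then the difference of the two vectors lies in the subspace, and this forces half of each support into $X$.

\section{Transformation semigroups and trades}\label{s:trades}

In this section $G$ is primitive and $f$ is a singular map which $G$ does not synchronize. Put $S=\langle G,f\rangle$, and let $r$ be the minimum rank of an element of $S$, so that $1<r<n$. We call the elements of $S$ of rank $r$ \emph{colourings}, and their kernel classes \emph{colour classes}. If $e$ is a colouring and $s\in S$, then $se$ and $es$ are colourings. The following facts are standard; part (b) is due to Neumann \cite{neumann}.

\begin{lemma}\label{l:col}
\begin{enumerate}[label=(\alph*)]
\item If $e_0$ and $e$ are colourings, then $e$ maps $\Omega e_0$ bijectively onto $\Omega e$.
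\item Every colour class has $n/r$ points.
\item Any two distinct points have different images under some colouring.
\end{enumerate}
\end{lemma}

\begin{pf}
Part (a) holds because $e_0e$ has rank $r$. So a colour class $K$ meets $\Omega e_0g$ in exactly one point, for every $g\in G$. By transitivity the average size of this intersection is $r|K|/n$, which gives (b). For (c), having the same image under all colourings is a $G$-invariant equivalence relation. It is not universal, since $r>1$, so it is equality.
\end{pf}

In Sections \ref{s:general} and \ref{s:two} we use the graph $\Gamma=\Gr(S)$ of \cite{abcrs,ac}, in which two points are adjacent if no element of $S$ sends them to the same point. The elements of $S$ are endomorphisms of $\Gamma$, and their kernel classes are independent sets. The image of a colouring is an $r$-clique. Thus $\Gamma$ is regular, every vertex lies in an $r$-clique, and $\Gamma$ is connected by primitivity.

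Our main object is linear. Any map $s$ on $\Omega$ acts linearly on $\Q^\Omega$ by the rule
\[
(\tau s)(y)=\sum_{x:\,xs=y}\tau(x).
\]
The \emph{weight} of a vector is the size of its support. Borrowing a word from design theory, we call $\tau$ a \emph{trade} if $\tau e=0$ for every colouring $e$, that is, if $\tau$ sums to zero on every colour class.

\begin{lemma}\label{l:trades}
The trades form a non-zero $S$-invariant subspace of $\Q^\Omega$. Every non-zero trade has weight at least $4$.
\end{lemma}

\begin{pf}
If $\tau$ is a trade, $s\in S$ and $e$ is a colouring, then $(\tau s)e=\tau(se)=0$. So the subspace is invariant. Let $I$ be the image of a colouring. Since $r<n$, there is $g\in G$ with $Ig\ne I$. By Lemma \ref{l:col}(a), the difference of the characteristic vectors of $I$ and $Ig$ is a non-zero trade.

Clearly no trade has weight $1$. If a vector has weight $2$ or $3$, then by Lemma \ref{l:col}(c) some colouring is not constant on its support. One of the colour classes then contains exactly one point of the support, so the vector is not a trade.
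\end{pf}

\section{Trades of minimum weight}\label{s:min}

In this section we prove Theorem \ref{t:main}. Only the conclusion of Lemma \ref{l:trades} is needed, so we assume that $G$ is transitive, $f$ is singular, and $W$ is a non-zero subspace of $\Q^\Omega$, invariant under $G$ and $f$, whose minimum non-zero weight $m$ is at least $4$.

Let $\M$ be the set of supports of the vectors of weight $m$ in $W$. Each $T\in\M$ determines its vector up to a scalar, since two independent vectors supported on $T$ would have a non-zero combination of smaller weight. By transitivity, every point lies in the same number $t$ of members of $\M$. Define
\[
\mu(x,y)=\frac{|\{T\in\M:x,y\in T\}|}{t(m-1)}\quad(x\ne y),\qquad\mu(x,x)=0.
\]
The matrix $\mu$ has row sums $1$, and is invariant under every permutation of $\Omega$ which preserves $W$.

\begin{prop}\label{p:third}
If $X$ is the union of the non-singleton kernel classes of $f$, then
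\[
\sum_{x,y\in X}\mu(x,y)\ge\frac{|X|}3.
\]
\end{prop}

\subsection{The images of minimum supports}

Let $T\in\M$ be the support of $\tau\in W$. We say that $T$ is \emph{killed} if $\tau f=0$, and that $T$ \emph{survives} otherwise.

\begin{lemma}\label{l:half}
\begin{enumerate}[label=(\alph*)]
\item If $T$ is killed, then $T\subseteq X$.
\item If $T$ survives, then $f$ is injective on $T$, and $Tf\in\M$.
\item If distinct $T$ and $T'$ survive and $Tf=T'f$, then $|T\setminus T'|\ge m/2$ and $T\setminus T'\subseteq X$.
\end{enumerate}
\end{lemma}

\begin{pf}
If $x\in T\setminus X$, then $(\tau f)(xf)=\tau(x)\ne0$. This proves (a). If $\tau f\ne0$, then its support has at least $m$ points and lies in $Tf$. This proves (b).

For (c), choose a vector $\tau'\in W$ with support $T'$. The vectors $\tau f$ and $\tau'f$ have the same support $Tf\in\M$, so we may scale $\tau'$ to make them equal. For $x\in T\cap T'$, part (b) gives
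\[
\tau(x)=(\tau f)(xf)=(\tau'f)(xf)=\tau'(x).
\]
Hence $\tau-\tau'$ is a non-zero vector of $W$ of weight $2|T\setminus T'|$, and so $|T\setminus T'|\ge m/2$. Each point of $T\setminus T'$ has the same image as some point of $T'$, and therefore lies in $X$.
\end{pf}

\subsection{Two counting lemmas}

For a point $x$ whose kernel class has size $w$, put $\phi(x)=1-1/w$. Thus $\phi$ vanishes outside $X$, and $\frac12\le\phi(x)<1$ for $x\in X$.

We define a similar quantity for members of $\M$. If $T$ survives, let $j(T)$ be the number of surviving $T'\in\M$ with $T'f=Tf$, counting $T$ itself, and put $\lambda(T)=1-1/j(T)$. If $T$ is killed, put $\lambda(T)=1$. The next two lemmas bound $\lambda$ from below on average, and from above pointwise.

\begin{lemma}\label{l:lower}
For every kernel class $Q$ of $f$,
\[
\sum_{x\in Q}\ \sum_{T\ni x}\lambda(T)\ge(|Q|-1)t.
\]
\end{lemma}

\begin{pf}
The sum has $|Q|t$ terms, so we must show that the corresponding sum of $1-\lambda(T)$ is at most $t$. Killed sets contribute nothing to it. A surviving set which meets $Q$ does so exactly once, and contributes $1/j(T)$. All surviving sets with the same image also meet $Q$. So the sum is the number of distinct images of surviving sets which meet $Q$. These images are members of $\M$ containing the point $Qf$, and there are only $t$ such members.
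\end{pf}

\begin{lemma}\label{l:upper}
For every $T\in\M$ we have $\displaystyle\lambda(T)\le\frac2m\sum_{x\in T}\phi(x)$.
\end{lemma}

\begin{pf}
If $T$ is killed, this follows from Lemma \ref{l:half}(a). Otherwise we use the argument of the Plotkin bound \cite{plotkin}. Let $T_1,\ldots,T_j$ be the surviving sets with image $Tf$. They are transversals of the same $m$ kernel classes $Q_1,\ldots,Q_m$. Count the triples $(a,b,i)$ with $T_a\cap Q_i\ne T_b\cap Q_i$.

By Lemma \ref{l:half}(c) there are at least $j(j-1)m/2$ of them. For fixed $i$, the Cauchy--Schwarz inequality shows that at least $j^2/|Q_i|$ of the $j^2$ ordered pairs $(a,b)$ have $T_a\cap Q_i=T_b\cap Q_i$. Hence
\[
\frac{j(j-1)m}2\le j^2\sum_{i=1}^m\Bigl(1-\frac1{|Q_i|}\Bigr)=j^2\sum_{x\in T}\phi(x),
\]
as required.
\end{pf}

\subsection{The main inequality}

\begin{pf}[Proof of Proposition \ref{p:third}]
For $T\in\M$ write
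\[
h(T)=|T\cap X|,\qquad\Phi(T)=\sum_{x\in T\cap X}\phi(x),\qquad\Psi(T)=\sum_{x\in T\cap X}\frac1{\phi(x)}.
\]
Multiply the inequality of Lemma \ref{l:lower} by $|Q|/(|Q|-1)$, and sum over the non-singleton classes $Q$. This gives
\begin{equation}\label{e:sum}
\sum_{T\in\M}\lambda(T)\Psi(T)\ge t|X|.
\end{equation}
We claim that each $T\in\M$ satisfies
\begin{equation}\label{e:each}
\lambda\Psi\le\frac{3h(h-1)}{m-1},
\end{equation}
where we have dropped the argument $T$. This is trivial if $\lambda=0$. If $\lambda>0$, then $h\ge m/2\ge2$ by Lemma \ref{l:half}.

\subparagraph{Case 1: $h=2$.} Then $m=4$, and $T$ survives. By Lemma \ref{l:half}(c), any two surviving sets with image $Tf$ differ in both of the non-singleton classes which they meet. So each of these classes has at least $j(T)$ points, and $\lambda\le\phi(x)$ for both points $x\in T\cap X$. Hence $\lambda\Psi\le2$, which is (\ref{e:each}).

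\subparagraph{Case 2: $h\ge3$.} For $\frac12\le u\le1$ we have $2u+1/u\le3$. So $2\Phi+\Psi\le3h$, and therefore $2\Phi\Psi\le9h^2/4$. By Lemma \ref{l:upper},
\[
\lambda\Psi\le\frac{2\Phi\Psi}m\le\frac{9h^2}{4m}.
\]
The last expression is at most $3h(h-1)/(m-1)$ if and only if $m(4-h)\le3h$. This is clear for $h\ge4$, and it holds for $h=3$ because $m\le2h$.

\medskip
Combining (\ref{e:sum}) and (\ref{e:each}), we obtain
\[
\sum_{x,y\in X}\mu(x,y)=\frac1{t(m-1)}\sum_{T\in\M}h(T)(h(T)-1)\ge\frac{|X|}3.
\]
\end{pf}

\begin{pf}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:trades} we may take $W$ to be the space of trades. The matrix $\mu$ is non-negative and $G$-invariant, with zero diagonal and row sums $1$. So it is a convex combination of the matrices $A_i/k_i$, where $A_i$ and $k_i$ are the adjacency matrix and valency of the $i$th orbital digraph. One of these matrices must satisfy the inequality of Proposition \ref{p:third}, which is the first assertion. For that digraph $k/3\le|X|-1\le2d-1$, which is the second.
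\end{pf}

\paragraph{Remark} The constant in Proposition \ref{p:third} is best possible. Let $G=S_q\wr S_2$ act on a $q\times q$ grid, and let $W$ consist of the matrices with all row and column sums zero. The members of $\M$ are the sets of corners of rectangles. The map which moves the first row onto the second, preserving columns and fixing all other points, preserves $W$. For each $x\in X$ we have $\sum_{y\in X}\mu(x,y)=\frac13+\frac2{3(q-1)}$. This map is synchronized by $G$, but its deficiency is $\sqrt n$. So the invariance of $W$ alone cannot force $d>\sqrt n$.

\section{Affine groups and product actions}\label{s:power}

We now prove Theorem \ref{t:power}. Suppose that $G$ does not synchronize the singular map $f$, and let $\mu$ be the matrix defined by the space $W$ of trades. Since $|X|\le2d$, it suffices to show that $|X|\ge n^{1/3}$ in case (a), and that $|X|\ge\kappa^{l/3}$ in case (b).

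\subsection{An entropy inequality}

The following is a standard relative of Shearer's lemma \cite{cgfs}. For $X\subseteq\Lambda^l$, $x\in X$ and $D\subseteq\{1,\ldots,l\}$, let $n_D(x)$ be the number of points of $X$ which agree with $x$ in all coordinates outside $D$.

\begin{lemma}\label{l:entropy}
Let $X$ be non-empty, and let $a_D\ge0$ satisfy $\sum_{D\ni i}a_D\le1$ for each $i$. Then
\[
\log|X|\ge\sum_Da_D\cdot\frac1{|X|}\sum_{x\in X}\log n_D(x).
\]
\end{lemma}

\begin{pf}
Let $\xi$ be a uniformly random point of $X$, and let $\eta_i$ be the entropy of $\xi_i$ conditional on $\xi_1,\ldots,\xi_{i-1}$. By the chain rule, $\sum_i\eta_i=\log|X|$. The average of $\log n_D(x)$ is the entropy of the coordinates in $D$ conditional on those outside $D$. Since conditioning does not increase entropy, the chain rule shows that this is at most $\sum_{i\in D}\eta_i$. Now multiply by $a_D$ and sum.
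\end{pf}

We shall combine this with the following consequence of concavity:
\begin{equation}\label{e:concave}
\log(1+\theta M)\ge\theta\log(1+M)\qquad(0\le\theta\le1,\ M\ge0).
\end{equation}

\subsection{Affine groups}

Here $\Omega=V=\mathbb{F}_p^{\,l}$ with $p$ prime, and $G$ is the semidirect product of the translation group with an irreducible subgroup $H$ of $\mathrm{GL}(V)$. By a \emph{direction} we mean a $1$-dimensional subspace of $V$.

For $p=2$ and $p=3$, isoperimetric inequalities of the kind we need appear in work of Lev \cite{lev}. For large $p$, small boxes in $V$ can have small boundary in an orbital digraph. The next lemma removes this difficulty, whether or not $H$ contains the scalars.

\begin{lemma}\label{l:scalars}
A translation-invariant subspace of $\Q^V$ is invariant under the maps $x\mapsto ax$, for $a\in\mathbb{F}_p^*$.
\end{lemma}

\begin{pf}
For a subspace $K$ of codimension $1$ in $V$, let $E_K$ be the space of rational functions with sum zero which are constant on the cosets of $K$. It has dimension $p-1$. It is an irreducible $\Q V$-module, because the $p$th cyclotomic polynomial is irreducible. The kernel of $V$ on $E_K$ is $K$, so these modules and the module of constants are pairwise non-isomorphic. Their dimensions add up to $p^l$. Hence every submodule of $\Q^V$ is a sum of some of them, and each of them is invariant under scalar maps.
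\end{pf}

\begin{lemma}\label{l:spread}
Let $\pi$ be an $H$-invariant probability distribution on the directions. For a subspace $U$ of $V$, let $\pi[U]$ be the total probability of the directions contained in $U$. Then $\pi[U]\le(\dim U)/l$.
\end{lemma}

\begin{pf}
The function $\psi(U)=\pi[U]-(\dim U)/l$ satisfies
\[
\psi(U+U')+\psi(U\cap U')\ge\psi(U)+\psi(U').
\]
So the subspaces on which $\psi$ attains its maximum are closed under sums. The largest of them is $H$-invariant, and is therefore $0$ or $V$. In either case the maximum is $0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t:power}(a)]
By Lemma \ref{l:scalars}, $\mu$ is invariant under scalar maps as well as under $G$. So there is an $H$-invariant probability distribution $\pi$ on the directions such that $\mu(x,y)=\pi(\langle y-x\rangle)/(p-1)$ for $x\ne y$. For a direction $L$, put
\[
c(L)=\frac1{|X|}\sum_{x\in X}\frac{|X\cap(x+L)|-1}{p-1}\in[0,1].
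\]
Proposition \ref{p:third} says that $\sum_L\pi(L)c(L)\ge1/3$.

Choose directions $L_1,\ldots,L_l$ in turn, taking $L_i$ to maximize $c$ among the directions not contained in $L_1+\cdots+L_{i-1}$. Then $c(L_1)\ge\cdots\ge c(L_l)$. For $0\le\theta\le1$, let $i(\theta)$ be the number of indices $i$ with $c(L_i)>\theta$. Every direction $L$ with $c(L)>\theta$ lies in $L_1+\cdots+L_{i(\theta)}$. By Lemma \ref{l:spread}, these directions have total probability at most $i(\theta)/l$. Integrating over $\theta$ gives
\[
\frac13\le\sum_L\pi(L)c(L)\le\frac1l\sum_{i=1}^lc(L_i).
\]

Now take coordinates along $L_1,\ldots,L_l$. Apply Lemma \ref{l:entropy} with $a_D=1$ for $|D|=1$ and $a_D=0$ otherwise, and then (\ref{e:concave}) with $M=p-1$. We find that
\[
\log|X|\ge\sum_{i=1}^l\frac1{|X|}\sum_{x\in X}\log|X\cap(x+L_i)|\ge\sum_{i=1}^lc(L_i)\log p\ge\frac l3\log p.
\]
Thus $|X|\ge n^{1/3}$. Finally, a soluble primitive group has an abelian minimal normal subgroup, and so is affine.
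\end{pf}

\subsection{Product actions}

\begin{pf}[Proof of Theorem \ref{t:power}(b)]
Let $D(x,y)$ be the set of coordinates in which $x$ and $y$ differ. For non-empty $D$, put
\[
\pi(D)=\sum_{y:\,D(x,y)=D}\mu(x,y).
\]
This does not depend on $x$, because $N^l$ is transitive. The probability distribution $\pi$ is invariant under the group which $G$ induces on the coordinates, and that group is transitive because $G$ is primitive. Put $a_D=l\pi(D)/|D|$. The $l$ sums $\sum_{D\ni i}a_D$ are equal and have total $l$, so each of them is $1$.

For $x\in X$ and $\pi(D)>0$, define
\[
\theta_D(x)=\frac1{\pi(D)}\sum_{y\in X:\,D(x,y)=D}\mu(x,y)\in[0,1].
\]
If $D(x,y)=D$, then the orbit of $y$ under the stabilizer of $x$ in $N^l$ has at least $\kappa^{|D|}$ points. So $\mu(x,y)\le\pi(D)\kappa^{-|D|}$. It follows that $n_D(x)\ge1+\theta_D(x)\kappa^{|D|}$, and by (\ref{e:concave}),
\[
\log n_D(x)\ge\theta_D(x)\,|D|\log\kappa.
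\]
Lemma \ref{l:entropy} and Proposition \ref{p:third} now give
\[
\log|X|\ge\frac{l\log\kappa}{|X|}\sum_{x\in X}\sum_D\pi(D)\theta_D(x)=\frac{l\log\kappa}{|X|}\sum_{x,y\in X}\mu(x,y)\ge\frac l3\log\kappa.
\]
\end{pf}

\section{Arbitrary primitive groups}\label{s:general}

In this section we prove Theorem \ref{t:gap} and its consequences. We use the following weak form of the finitary structure theorem of Tessera and Tointon \cite[Section 2]{tt}, which rests on the work of Breuillard, Green and Tao \cite{bgt}.

\begin{theorem}[\cite{tt}]\label{t:tt}
For every $a>0$ there are integers $\rho_0$ and $c_0$ with the following property. Let $G$ be a vertex-transitive group of automorphisms of a finite connected graph. Suppose that, for some integer $\rho\ge\rho_0$, a ball of radius $\rho$ has at most $\rho^a$ vertices. Then $G$ has a normal subgroup $K$, whose orbits have diameter at most $\rho$ in the graph metric, such that the group induced by $G$ on the set of $K$-orbits has a nilpotent subgroup of index at most $c_0$.
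\end{theorem}

For a relation $R$ on $\Omega$, write $R(x)=\{y:(x,y)\in R\}$. The double count in the next proof also appears in \cite{sv}.

\begin{lemma}\label{l:gap}
For every $\varepsilon>0$ there is a constant $C_1$ with the following property. Let $G$ be primitive and not affine, let $d\ge1$, and let $R$ be a $G$-invariant relation of valency $k\le n/2$. If $|R(x)\setminus R(x')|\le d$ for some distinct points $x,x'$, then $k\le C_1d^{1+\varepsilon}$.
\end{lemma}

\begin{pf}
Take $\rho_0$ and $c_0$ from Theorem \ref{t:tt} with $a=1+1/\varepsilon$. We may assume that $\rho_0>c_0!$. Put $\rho=\lfloor k/(4d)\rfloor$, so that $k<4d(\rho+1)$. It suffices to show that $\rho\ge\rho_0$ implies $\rho<(11d)^\varepsilon$.

Let $\Delta$ be the graph whose edges are the images of $\{x,x'\}$ under $G$. It is connected by primitivity. Let $B$ be its ball of radius $\rho$ about $x$. Each $z\in B$ satisfies $|R(x)\cap R(z)|\ge k-\rho d\ge3k/4$. Since $\sum_{z\in\Omega}|R(x)\cap R(z)|=k^2$, we have $|B|\le4k/3$. Hence $B\ne\Omega$, $\rho<n$ and $|B|<11d\rho$.

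Suppose that $|B|\le\rho^a$. The normal subgroup $K$ of Theorem \ref{t:tt} is intransitive, because $B\ne\Omega$, and so it is trivial. Therefore $G$ has a nilpotent normal subgroup of index at most $c_0!$. As $G$ is not affine, this subgroup is also trivial. So $\rho<n\le|G|\le c_0!$, a contradiction. Thus $\rho^a<|B|<11d\rho$, as required.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t:gap}]
Let $R_j$ be the relation of being at distance at most $j$ in the connected graph $\Gamma$, and let $k_j$ be its valency. Choose distinct $x,x'$ with $xf=x'f$. Since $f$ is an endomorphism, it maps $R_j(x)\cup R_j(x')$ into $R_j(xf)$. The inverse image of a set of $k_j$ points has at most $k_j+d$ points. So $|R_j(x)\setminus R_j(x')|\le d$, and the same inequality holds for the complement of $R_j$. We apply Lemma \ref{l:gap} with $\varepsilon/2$ in place of $\varepsilon$.

If $k_1\ge n/2$, the lemma applied to the complement of $R_1$ gives $n-k_1\le C_1d^{1+\varepsilon/2}$. A kernel class of an element of $S$ is an independent set in $\Gamma$, so it has at most $n-k_1+1$ points. This is the second alternative.

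If $k_1<n/2$, choose $j\ge1$ with $k_j\le n/2<k_{j+1}$. Then
\[
n<2k_{j+1}\le2k_1k_j\le2C_1^2d^{2+\varepsilon},
\]
which is the first alternative.
\end{pf}

\begin{cor}
There is a constant $c>0$ such that the following holds for every primitive group $G$ of degree $n$. If $f$ is a singular map of rank greater than $n-cn^{1/3}$, and $\langle G,f\rangle$ contains a map of rank at most $\sqrt n$, then $G$ synchronizes $f$.
\end{cor}

\begin{pf}
For affine groups use Theorem \ref{t:power}(a). Otherwise, suppose that $f$ is not synchronized, and take $\varepsilon=1/2$ in Theorem \ref{t:gap}. A map of rank at most $\sqrt n$ has a kernel class with at least $\sqrt n$ points. So both alternatives give $n\le\max(C,C^2)\,d^3$, which is false if $c$ is small enough.
\end{pf}

The next corollary is the only result of this paper which depends on the Classification of Finite Simple Groups.

\begin{cor}\label{c:fixed}
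For every $d\ge1$ there is a number $b$ with the following property. Suppose that a primitive group $G$ of degree $n>b$ fails to synchronize a map of rank $n-d$. Then its point stabilizers have order at most $b$, and $G$ is either almost simple or of product action type with an almost simple component.
\end{cor}

\begin{pf}
By Theorem \ref{t:main}, some subdegree is less than $6d$. The Sims conjecture, proved in \cite{cpss}, states that the order of a point stabilizer $G_x$ in a primitive group is bounded by a function of any one subdegree. So $|G_x|$ is bounded in terms of $d$.

If $G$ is affine, then $n\le8d^3$ by Theorem \ref{t:power}(a). Otherwise the socle of $G$ is $T^l$ for a non-abelian simple group $T$. The socle is transitive and $G$ has at most two minimal normal subgroups, so $G_x$ has at most two orbits on the $l$ factors. Hence $l\le2|G_x|$. By the O'Nan--Scott theorem \cite{lps}, if $G$ is not of one of the two types in the statement, then it is of simple diagonal type, of product type with a simple diagonal component, or of twisted wreath type. In these cases $T$ is a section of $G_x$, so $n\le|T|^l$ is bounded in terms of $d$.
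\end{pf}

\section{Maps of kernel type $(p,q,1,\ldots,1)$}\label{s:two}

To prove Theorem \ref{t:two} we combine an edge count of the kind used in \cite{abcrs,ac} with the following observation. We keep the notation of Section \ref{s:trades}.

\begin{lemma}\label{l:twocol}
If every colouring takes at most two values on a set $Y$, then the subgraph of $\Gamma$ induced on $Y$ has maximum valency at most $1$.
\end{lemma}

\begin{pf}
Two points of $Y$ with a common neighbour in $Y$ would have the same image under every colouring, contrary to Lemma \ref{l:col}(c).
\end{pf}

Suppose that the primitive group $G$ does not synchronize a map $f$ whose non-singleton kernel classes are $Q_1$ and $Q_2$, of sizes $p$ and $q$. Let $y_1$ and $y_2$ be their images. Put $P=\Omega\setminus(Q_1\cup Q_2)$ and $A=\Omega\setminus\Omega f$, so that $|A|=p+q-2$.

\begin{lemma}\label{l:A}
The set $A$ contains at most $|A|/2$ edges of $\Gamma$.
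\end{lemma}

\begin{pf}
Let $K$ be a colour class of a colouring $e$. As $fe$ has the same image as $e$, the set $Kf^{-1}$ is a colour class of $fe$. So $|Kf^{-1}|=|K|$ by Lemma \ref{l:col}(b). If $K$ meets $A$, it must therefore contain $y_1$ or $y_2$. Thus $e$ takes at most two values on $A$, and Lemma \ref{l:twocol} applies.
\end{pf}

\begin{lemma}\label{l:same}
For $i=1,2$, all vertices of $Q_i$ have the same neighbours in $P$.
\end{lemma}

\begin{pf}
Let $\Gamma$ have valency $k$ and $E$ edges, of which $u$ join $Q_1$ to $Q_2$. Let $P_i$ be the set of vertices in $P$ with a neighbour in $Q_i$, and put $\alpha_i=k-|P_i|$. Since $f$ maps $P_i$ injectively to neighbours of $y_i$, we have $\alpha_i\ge0$. Each vertex of $Q_i$ has at least $\alpha_i$ neighbours in the other non-singleton class, with equality if and only if it is adjacent to all of $P_i$. So
\begin{equation}\label{e:u}
u\ge p\alpha_1,\qquad u\ge q\alpha_2,
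\end{equation}
and we must show that both inequalities are equalities. This is clear if $u=0$.

If $u>0$, then $y_1$ and $y_2$ are adjacent, so $\alpha_1,\alpha_2\ge1$. There are $E-k(p+q)+u$ edges inside $P$. They have distinct images under $f$, and the remaining edges have $|P_1|+|P_2|+1$ further images. All these images avoid $A$. By Lemma \ref{l:A},
\[
E-k(p+q)+u+|P_1|+|P_2|+1\le E-k|A|+|A|/2.
\]
Rearranging, and using $\alpha_1,\alpha_2\ge1$, we get
\[
2u\le2\alpha_1+2\alpha_2+(p-2)+(q-2)\le p\alpha_1+q\alpha_2.
\]
Hence equality holds in (\ref{e:u}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{t:two}]
Take distinct $x,x'\in Q_1$, and let $I$ be any $r$-clique containing $x$. If $I$ missed $Q_2$, then $x'$ would be adjacent to all of $I\setminus\{x\}$ by Lemma \ref{l:same}. Since there are only $r$ colours, $x$ and $x'$ would have the same image under every colouring, contrary to Lemma \ref{l:col}(c). So $I$ contains a point $z\in Q_2$.

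The other $r-2$ points of $I$ lie in $P$, and by Lemma \ref{l:same} they are adjacent to all of $Q_1\cup Q_2$. So every colouring takes at most two values on $Q_1\cup Q_2$. By Lemma \ref{l:twocol}, $z$ is the only neighbour of $x$ in $Q_2$. Hence every $r$-clique containing $x$ contains this same point $z$.

All points lie in equally many $r$-cliques, so $x$ and $z$ lie in exactly the same ones. Lying in the same $r$-cliques is a $G$-invariant equivalence relation, and by primitivity it must be universal. Then $r=n$, a contradiction.
\end{pf}

\section{Problems}

The conjecture of \cite{abcrs} is still open, even for affine groups. The remark at the end of Section \ref{s:min} shows that a linear bound will need more than the invariance of the space of trades.

\begin{prob}
Is there a constant $c>0$ such that every primitive affine group of degree $n$ synchronizes all singular maps of rank greater than $(1-c)n$?
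\end{prob}

For the other types of primitive group, Theorem \ref{t:main} leads to a question in which no maps appear.

\begin{prob}
For almost simple, diagonal and twisted wreath groups, how small can a non-empty set be if it retains a third of its arcs in some orbital digraph?
\end{prob}

An answer will not be enough when the subdegrees are bounded, which is the case left by Corollary \ref{c:fixed}.

\begin{prob}
Is it true that, for each $d\ge1$, only finitely many primitive groups fail to synchronize a map of deficiency $d$?
\end{prob}

\end{document}
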